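# Models of CM objects, one Galois element at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taelman classified the models over a number field of a special point on a Shimura stack in terms of Galois representations. Through moduli theory, he deduced the corresponding classifications for CM abelian varieties and CM K3 surfaces. We give shorter proofs of all three theorems. The first reduces to the fact that a discrete subgroup is closed. The other two follow from one descent statement, without moduli spaces. The proof also shows that the polarization hypothesis in the theorem on abelian varieties is redundant.

## 1. The theorems

All fields are subfields of $\mathbf C$, and all homomorphisms from Galois groups are continuous. For an object $Y$ over $\mathbf C$, let $\mathcal B(Y,F)$ be the set of isomorphism classes of *models* of $Y$ over $F$. A model is a pair $(\mathcal Y,\alpha)$ with $\mathcal Y$ an object over $F$ and $\alpha:\mathcal Y_{\mathbf C}\to Y$ an isomorphism.

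We use the sign conventions of [M1]. Let $h:\mathbf S\to T_{\mathbf R}$ be a homomorphism from the Deligne torus, where $T$ is a $\mathbf Q$-torus. Its *reflex field* $E$ is the field of definition of $\mu(z)=h_{\mathbf C}(z,1)$. Put
$$r=N_{E/\mathbf Q}\circ\operatorname{Res}_{E/\mathbf Q}(\mu):\operatorname{Res}_{E/\mathbf Q}\mathbf G_m\to T.$$
In the three settings below, $T(\mathbf Q)$ is discrete in $T(\mathbf A_f)$. The *reciprocity map* is
$$\operatorname{rec}:\operatorname{Gal}_E\to T(\mathbf A_f)/T(\mathbf Q),\qquad \sigma\mapsto r(s_f)\,T(\mathbf Q).$$
Here $s$ is an idèle of $E$ with Artin symbol $\sigma|_{E^{\rm ab}}$, and uniformizers correspond to geometric Frobenius elements. We regard $\operatorname{rec}(\sigma)$ as a subset of $T(\mathbf A_f)$. Homomorphisms from Galois groups are evaluated on automorphisms of $\mathbf C$ by restriction.

In each theorem, $F$ is a finite extension of the relevant reflex field $E$.

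**Shimura stacks.** Let $(G,X)$ be a Shimura datum such that the centre $Z$ of $G$ satisfies
$$Z(\mathbf Q)\text{ is discrete in }Z(\mathbf A_f).\tag{$\star$}$$
Let $K$ be a profinite group and $\iota:K\to G(\mathbf A_f)$ a continuous homomorphism with finite kernel and open image. The definition of the stack $\operatorname{Sh}_K[G,X]$ is recalled in §3. Let $x=(h,g)\in X\times G(\mathbf A_f)$ be a special point of it, so that the Mumford–Tate group $T$ of $h$ is a torus. Let $C$ be the centralizer of $T$ in $G$.

**Theorem A** ([Ta, Theorem 1.6]). *There is a natural bijection from $\mathcal B(x,F)$ to the set of homomorphisms $\theta:\operatorname{Gal}_F\to K$ such that $\rho=g\,(\iota\circ\theta)\,g^{-1}$ satisfies*
$$\rho(\sigma)\in C(\mathbf Q)\operatorname{rec}(\sigma)\qquad\text{for all }\sigma\in\operatorname{Gal}_F.\tag{R}$$

Taelman writes $gKg^{-1}$ for the group $K$ equipped with the map $k\mapsto g\iota(k)g^{-1}$. He states (R) as two conditions: $\rho$ takes values in $C(\mathbf Q)T(\mathbf A_f)$, and its composite with $ct\mapsto t\bmod T(\mathbf Q)$ is $\operatorname{rec}$.

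**Abelian varieties.** Let $A$ be a complex abelian variety with complex multiplication. Let $T$ be its Mumford–Tate group, and $C$ the centralizer of $T$ in $\operatorname{GL}(H^1(A,\mathbf Q))$.

**Theorem B** ([Ta, Theorem 1.2], with one hypothesis removed). *The Galois action on étale cohomology gives a bijection from $\mathcal B(A,F)$ to the set of $\rho:\operatorname{Gal}_F\to\operatorname{GL}(H^1(A,\hat{\mathbf Z}))$ satisfying* (R). *Every such $\rho$ takes values in $\operatorname{GSp}(H^1(A,\mathbf A_f),\Psi)$ for some polarization $\Psi$.*

In [Ta], the last property is imposed as an additional condition on $\rho$.

**K3 surfaces.** Let $S$ be a complex projective K3 surface and $V=(\operatorname{Pic}S)^\perp\subset H^2(S,\mathbf Q(1))$. Assume that $S$ has complex multiplication, meaning that $V$ has dimension one over the field $E=\operatorname{End}_{\rm Hdg}(V)$. The action on $V^{1,-1}$ identifies $E$ with the reflex field. By Zarhin [Za], the Mumford–Tate group $T$ of $V$ is the torus with $T(\mathbf Q)=\{z\in E:z\bar z=1\}$, and this is the group of Hodge isometries of $V$.

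**Theorem C** ([Ta, Theorem 1.4]). *The Galois action on étale cohomology gives a bijection from $\mathcal B(S,F)$ to the set of $\rho:\operatorname{Gal}_F\to\operatorname O(H^2(S,\hat{\mathbf Z}(1)))$ such that, for every $\sigma$,*

1. *$\rho(\sigma)$ acts on $V\otimes\mathbf A_f$ as an element of $\operatorname{rec}(\sigma)$;*
2. *$\rho(\sigma)$ preserves $\operatorname{Pic}S$;*
3. *$\rho(\sigma)$ preserves the ample cone.*

## 2. Previous work and what is new

The only proofs I know of these theorems in full generality are Taelman's.

For Theorem A, he builds an auxiliary zero-dimensional stack from $T$ and the group $gKg^{-1}\times_{G(\mathbf A_f)}C(\mathbf Q)T(\mathbf A_f)$, using a suitably chosen level. He shows that it is a closed substack and classifies its points by finite Galois representations. He then lifts these representations through a cartesian square.

For Theorems B and C, he passes to moduli of polarized varieties. For K3 surfaces this requires an open immersion over $\mathbf Q$ of the moduli stack into a Shimura stack. Constructing it involves determinant twists and, in degree two, a non-injective $\iota$.

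The contributions of this paper are the following.

* **A direct proof of Theorem A** (§3). We read the same torsor at all levels. The equation defining the canonical model then says that a certain element lies in the closure of a coset of $C(\mathbf Q)$, and this coset is closed. The auxiliary stack, the choice of level, the closed immersion and the lifting step all disappear.
* **Proofs of Theorems B and C without moduli** (§§4–6). They use no Shimura varieties, period maps, level structures or orientations. One descent statement (Proposition 2) reduces both to linear algebra for a single automorphism of $\mathbf C$. Effectivity of descent follows from countability, so no invariant polarization has to be found.

Taelman's open immersion theorem is of independent interest. It is neither used nor reproved here.

Several of the ideas have precedents.

* Galois representations are attached to points through the Shimura tower, at neat level, in [UY] and [CM]. The torsor dictionary in §3 is standard, and a zero-dimensional case is [Ta, Lemma 3.4].
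* Constructing models by descent from the main theorem of complex multiplication is the method of Casselman's theorem ([Sh, Theorem 6], [CCO, §2.5]). There the complex multiplication is defined over $F$, so $\rho$ is abelian.
* Valloni [Va] uses descent and the Torelli theorem to construct models of K3 surfaces with CM by a maximal order, with trivial Galois action on the Picard group.
* Lemma 3 is a form of Rizov's main theorem of complex multiplication for K3 surfaces [Ri]. We prove it, applying to a single surface the absolute Hodge method used in [MP].

## 3. Proof of Theorem A

### The definition of the stack

Call an open normal subgroup $N\subset K$ *small* if $\iota$ maps it isomorphically onto a neat subgroup, with which we identify it. The small subgroups form a basis of neighbourhoods of $1$, both in $K$ and in $G(\mathbf A_f)$.

Let $M_N$ be the canonical model at level $N$, base changed to $F$. Its complex points are
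$$M_N(\mathbf C)=G(\mathbf Q)\backslash\big(X\times G(\mathbf A_f)/N\big).$$
The finite group $K/N$ acts on $M_N$ over $F$, by right multiplication through $\iota$. By definition,
$$\operatorname{Sh}_K[G,X]_F=[M_N/(K/N)]$$
for any small $N$. The presentations for $N'\subset N$ are identified through the $N/N'$-torsor $M_{N'}\to M_N$.

The object $x$ is the image of $x_N=[h,g]\in M_N(\mathbf C)$. By the definition of a canonical model [M1, Definition 12.8], the point $x_N$ is algebraic, and
$$\sigma x_N=[h,tg]\qquad\text{for }\sigma\in\operatorname{Gal}_F,\ t\in\operatorname{rec}(\sigma).\tag{1}$$

### The proof

**Lemma 1.** *The stabilizer of $h$ in $G(\mathbf Q)$ is $C(\mathbf Q)$. It is discrete, and hence closed, in $G(\mathbf A_f)$.*

*Proof.* An element $\gamma\in G(\mathbf Q)$ fixes $h$ exactly when $h$ factors through the centralizer of $\gamma$. This centralizer is defined over $\mathbf Q$, so the condition says that it contains $T$.

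Let $U\subset G(\mathbf A_f)$ be a compact open subgroup. The image of $C(\mathbf Q)\cap U$ in $G^{\rm ad}(\mathbf R)$ preserves a lattice in $\operatorname{Lie}G$. It also lies in the compact group fixed by the Cartan involution $\operatorname{ad}h(i)$. So this image is finite. The kernel $Z(\mathbf Q)\cap U$ is finite by $(\star)$. Hence $C(\mathbf Q)\cap U$ is finite. ∎

*Proof of Theorem A.* Fix a small $N$. By the definition of a quotient stack, a model of $x$ consists of a right $K/N$-torsor $P$ over $F$, an equivariant $F$-morphism $P\to M_N$, and a point $p\in P(\mathbf C)=P(\bar F)$ mapping to $x_N$.

Pointed torsors $(P,p)$ are classified by homomorphisms $\theta_N:\operatorname{Gal}_F\to K/N$, through $\sigma p=p\,\theta_N(\sigma)$. The morphism to $M_N$ must be $pk\mapsto x_Nk$. It is defined over $F$ exactly when
$$\sigma x_N=x_N\,\theta_N(\sigma)\qquad\text{for all }\sigma\in\operatorname{Gal}_F.\tag{2}$$
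So, for every small $N$, the set $\mathcal B(x,F)$ is in bijection with the set of homomorphisms satisfying (2).

Passing from $N'$ to $N\supset N'$ replaces the torsor by its quotient by $N/N'$, and so reduces $\theta_{N'}$ modulo $N$. Since $K=\varprojlim K/N$, these bijections identify $\mathcal B(x,F)$ with the set of $\theta:\operatorname{Gal}_F\to K$ whose reductions satisfy (2) for all $N$.

Now fix $\sigma$ and $t\in\operatorname{rec}(\sigma)$. By (1), equation (2) reads $[h,tg]=[h,g\,\iota\theta(\sigma)]$ in $M_N(\mathbf C)$. By Lemma 1, this means
$$g\,\iota\theta(\sigma)\in C(\mathbf Q)\,tg\,N.$$
This holds for all $N$ exactly when $g\,\iota\theta(\sigma)$ lies in the closure of $C(\mathbf Q)tg$. That coset is closed by Lemma 1. So the condition is $g\,\iota\theta(\sigma)\,g^{-1}\in C(\mathbf Q)t$, which is (R). ∎

The bijection involves no choices, and it agrees with Taelman's. His map takes $\theta_N$ at one small level and lifts it to a solution of (R), and the proof above shows that such a lift is unique.

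## 4. Descent from a Galois representation

In this section, $Y$ is any complex abelian variety or projective K3 surface, and $F$ is any number field. Write $H(Y)$ for $H^1(Y,\mathbf Z)$ or $H^2(Y,\mathbf Z(1))$, respectively. Identify $\hat H(Y)=H(Y)\otimes\hat{\mathbf Z}$ with étale cohomology. Isomorphisms of abelian varieties are required to respect the group law.

An isomorphism $f$ induces $f_*=(f^*)^{-1}$ on cohomology. For $\sigma\in\operatorname{Aut}(\mathbf C)$, let $\sigma Y$ be the base change of $Y$ along $\sigma$. Base change gives an isomorphism $\sigma_*:\hat H(Y)\to\hat H(\sigma Y)$. It is compatible with cup products and Chern classes, and
$$(\sigma\tau)_*=\sigma_*\tau_*,\qquad \sigma_*f_*=(\sigma f)_*\sigma_*.$$

We use two classical theorems.

**Riemann and Torelli** ([M1, Theorem 6.8]; [Hu, Theorem 7.5.3 and Proposition 15.2.1]). The map $f\mapsto f_*$ is injective on isomorphisms $Y\to Y'$. For abelian varieties, its image consists of all isomorphisms of Hodge structures $H(Y)\to H(Y')$. For K3 surfaces, its image consists of the Hodge isometries that identify the ample cones.

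**Weil descent** ([M2, Theorem 1.1]). A *descent system* on $Y$ is a family of isomorphisms $f_\sigma:\sigma Y\to Y$, for $\sigma\in\operatorname{Aut}(\mathbf C/F)$, with $f_{\sigma\tau}=f_\sigma\circ\sigma f_\tau$. It is *effective* if $f_\sigma=\alpha\circ(\sigma\alpha)^{-1}$ for some model $(\mathcal Y,\alpha)$ over $F$. A descent system on a quasi-projective variety is effective as soon as its restriction to $\operatorname{Aut}(\mathbf C/L)$ is effective for some finitely generated extension $L/F$.

A morphism between complexifications of $F$-varieties is defined over $F$ if it is invariant under $\operatorname{Aut}(\mathbf C/F)$. So a model is determined by its descent system, and a group law respected by the $f_\sigma$ descends. The Galois representation of a model is
$$\rho(\sigma)=(f_\sigma)_*\,\sigma_*.\tag{3}$$

**Proposition 2.** *The Galois action on cohomology gives a bijection from $\mathcal B(Y,F)$ to the set of $\rho:\operatorname{Gal}_F\to\operatorname{GL}(\hat H(Y))$ such that, for every $\sigma\in\operatorname{Aut}(\mathbf C/F)$, the map*
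$$u_\sigma=\sigma_*\,\rho(\sigma)^{-1}:\hat H(Y)\to\hat H(\sigma Y)$$
*is induced by an isomorphism $Y\to\sigma Y$.*

*Proof.* For a model, (3) gives $u_\sigma=(f_\sigma^{-1})_*$. So the condition is necessary. Moreover, $\rho$ determines the $f_\sigma$, and hence the model.

Conversely, suppose that $\rho$ satisfies the condition. Then there are unique isomorphisms $f_\sigma$ satisfying (3). They form a descent system, because
$$(f_\sigma\circ\sigma f_\tau)_*(\sigma\tau)_*=(f_\sigma)_*\sigma_*(f_\tau)_*\tau_*=\rho(\sigma)\rho(\tau)=(f_{\sigma\tau})_*(\sigma\tau)_*.$$

To prove effectivity, choose any model of $Y$ over a finitely generated extension $L/F$. Let $(e_\sigma)$ be its descent system and $\rho_0$ its representation of $\operatorname{Gal}_L$. For $\sigma\in\operatorname{Aut}(\mathbf C/L)$,
$$\rho(\sigma)\rho_0(\sigma)^{-1}=(f_\sigma e_\sigma^{-1})_*\in\operatorname{GL}(H(Y)).\tag{4}$$
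The group $\operatorname{GL}(H(Y))$ is countable. The nonempty fibres of $\sigma\mapsto\rho(\sigma)\rho_0(\sigma)^{-1}$ on $\operatorname{Gal}_L$ are the left cosets of the closed subgroup
$$D=\{\sigma\in\operatorname{Gal}_L:\rho(\sigma)=\rho_0(\sigma)\}.$$
So $D$ has countable index, and it is open by Baire's theorem.

Thus $D=\operatorname{Gal}_{L'}$ for a finite extension $L'/L$. By (4), $f_\sigma=e_\sigma$ for all $\sigma\in\operatorname{Aut}(\mathbf C/L')$. Weil descent now gives a model over $F$, and its representation is $\rho$ by (3). ∎

Let $W,W'$ be rational Hodge structures. Call a map $W\otimes\mathbf A_f\to W'\otimes\mathbf A_f$ *Hodge* if it is the scalar extension of a morphism of Hodge structures $W\to W'$. If $u_\sigma$ is Hodge, it restricts to an isomorphism $H(Y)\to H(\sigma Y)$. This is because it identifies the $\hat{\mathbf Z}$-lattices and $\mathbf Q\cap\hat{\mathbf Z}=\mathbf Z$.

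## 5. Proof of Theorem B

We use the classical main theorem of complex multiplication. It also underlies the proof in [Ta], where it is what identifies the moduli space of polarized abelian varieties with the canonical model.

**Shimura–Taniyama** ([M1, Theorem 11.2]; [M3, §3] for CM algebras). Let $A$ be a complex CM abelian variety with reflex field $E$. For $\sigma\in\operatorname{Aut}(\mathbf C/E)$ and $t\in\operatorname{rec}(\sigma)$, there is a quasi-isogeny $\lambda:A\to\sigma A$ with $\lambda(tv)=\sigma v$ for all $v\in H_1(A,\mathbf A_f)$.

In these references, $r$ is called the reflex norm. In our language, the theorem says that $\sigma_*t^{-1}$ is a Hodge isomorphism on $H_1$, and dually on $H^1$.

*Proof of Theorem B.* Let $\rho:\operatorname{Gal}_F\to\operatorname{GL}(\hat H(A))$ be a homomorphism. Fix $\sigma\in\operatorname{Aut}(\mathbf C/F)$ and $t\in\operatorname{rec}(\sigma)$. By Riemann's theorem, $u_\sigma$ is induced by an isomorphism exactly when it is Hodge. In the factorization
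$$u_\sigma=(\sigma_*t^{-1})\circ\big(t\,\rho(\sigma)^{-1}\big),\tag{5}$$
the first factor is a Hodge isomorphism. The group of Hodge automorphisms of $H^1(A,\mathbf Q)$ is $C(\mathbf Q)$. So $u_\sigma$ is Hodge exactly when $\rho(\sigma)\in C(\mathbf Q)t$. Proposition 2 gives the bijection.

In particular, every $\rho$ satisfying (R) comes from a model. That model has an ample class $\eta$ defined over $F$. With $d=\dim A$, the associated polarization
$$\Psi(a,b)=\pm\, a\cup b\cup\eta^{d-1}\in H^{2d}(A,\mathbf Q(d-1))=\mathbf Q(-1)$$
is Galois equivariant after tensoring with $\mathbf A_f$. So $\rho$ acts by similitudes of $\Psi$. ∎

## 6. Proof of Theorem C

To repeat this argument, we need to know that $\sigma_*t^{-1}$ is Hodge on $V$. We deduce this from the case of abelian varieties, using two standard results. Both also underlie the proof in [Ta] that the period map is defined over $\mathbf Q$.

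**The Kuga–Satake construction** ([D1]; [Hu, Chapter 4]). Let $\operatorname{Cl}(V)$ be the Clifford algebra of $V$. The map
$$\pi:\operatorname{GSpin}(V)\to\operatorname{SO}(V),\qquad \pi(\gamma)v=\gamma v\gamma^{-1},$$
has kernel the scalars $\mathbf G_m$. The spinor norm $\nu:\operatorname{GSpin}(V)\to\mathbf G_m$ restricts to squaring on the scalars. The Hodge structure $h$ of $V$ lifts to $\tilde h:\mathbf S\to\operatorname{GSpin}(V)_{\mathbf R}$ in such a way that left multiplication by $\tilde h$ makes $\operatorname{Cl}(V)$ the Hodge structure $H_1(B,\mathbf Q)$ of a complex abelian variety $B$.

(The references treat the even part of $\operatorname{Cl}(V)$. Right multiplication by a non-isotropic vector identifies it with the odd part.)

**Absolute Hodge classes** ([D2, Theorem 2.11] and [DM, 6.26–6.27]; see also [An]). Let $Y$ be a product of complex abelian varieties and a projective K3 surface, and let $\sigma\in\operatorname{Aut}(\mathbf C)$. Then $\sigma_*$, on cohomology with $\mathbf A_f$-coefficients, takes Hodge classes in $H^{2p}(Y,\mathbf Q(p))$ to Hodge classes in $H^{2p}(\sigma Y,\mathbf Q(p))$.

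Base change of line bundles shows that the isometry $\sigma_*$ identifies $\operatorname{Pic}S$ with $\operatorname{Pic}\sigma S$ and identifies their ample cones. It therefore maps $V\otimes\mathbf A_f$ onto $V'\otimes\mathbf A_f$, where $V'=(\operatorname{Pic}\sigma S)^\perp$.

**Lemma 3.** *For $\sigma\in\operatorname{Aut}(\mathbf C/E)$ and $t\in\operatorname{rec}(\sigma)$, the map $\sigma_*t^{-1}:V\otimes\mathbf A_f\to V'\otimes\mathbf A_f$ is Hodge.*

*Proof.* The lift $\tilde h$ factors through $\pi^{-1}(T)$. This group is an extension of $T$ by $\mathbf G_m$, and hence a torus. So $B$ has complex multiplication.

The map $(\pi,\nu)$ is defined over $\mathbf Q$ and has finite kernel, so it is injective on cocharacters. It sends the cocharacter $\tilde\mu$ of $\tilde h$ to $(\mu,\nu\tilde\mu)$. Every cocharacter of $\mathbf G_m$ is defined over $\mathbf Q$, so $\tilde\mu$ and $\mu$ have the same field of definition.

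Thus $B$ has reflex field $E$, and $\pi(\operatorname{rec}_B(\sigma))\subset\operatorname{rec}(\sigma)$. The assertion is unaffected by multiplying $t$ by an element of $T(\mathbf Q)$. So we may assume that $t=\pi(\tilde t)$ with $\tilde t\in\operatorname{rec}_B(\sigma)$.

Write $\operatorname{Ad}(a)$ for conjugation by $a$. Left multiplication gives an injection
$$j:V\to\operatorname{End}(H_1(B,\mathbf Q)),\qquad j\circ\pi(\gamma)=\operatorname{Ad}(\gamma)\circ j.$$
By this equivariance, $j$ is a morphism of Hodge structures. Extended by zero on $\operatorname{Pic}S$, it is a Hodge class on $S\times B\times B$, by the Künneth formula and Poincaré duality. Its conjugate
$$j'=\operatorname{Ad}(\sigma_*)\circ j\circ\sigma_*^{-1}:V'\otimes\mathbf A_f\to\operatorname{End}(H_1(\sigma B,\mathbf A_f))$$
is therefore Hodge. It is injective, and polarizable Hodge structures are semisimple, so $j'$ has a left inverse that is Hodge. Finally,
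$$j'\circ(\sigma_*t^{-1})=\operatorname{Ad}(\sigma_*)\circ j\circ t^{-1}=\operatorname{Ad}(\sigma_*\tilde t^{-1})\circ j.$$
The right side is Hodge by the Shimura–Taniyama theorem for $B$. Composing with the left inverse of $j'$ proves the lemma. ∎

*Proof of Theorem C.* The representation of a model preserves the intersection form. So let $\rho:\operatorname{Gal}_F\to\operatorname O(\hat H(S))$ be a homomorphism, and fix $\sigma\in\operatorname{Aut}(\mathbf C/F)$ and $t\in\operatorname{rec}(\sigma)$.

We have $H^2(S,\mathbf Q(1))=V\oplus(\operatorname{Pic}S)_{\mathbf Q}$, and the second summand has type $(0,0)$. By the Torelli theorem, the isometry $u_\sigma$ is therefore induced by an isomorphism exactly when

* it identifies the Picard groups,
* it identifies the ample cones, and
* its restriction to $V\otimes\mathbf A_f$ is Hodge.

The map $\sigma_*$ has the first two properties. So $u_\sigma$ has them exactly when $\rho(\sigma)$ satisfies conditions 2 and 3.

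In that case $\rho(\sigma)$ preserves $V\otimes\mathbf A_f$, and we apply the factorization (5) there. By Lemma 3, the third property holds exactly when $t\rho(\sigma)^{-1}$ is a Hodge isometry of $V$, that is, an element of $T(\mathbf Q)$. This is condition 1. Proposition 2 completes the proof. ∎

## References

[An] Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996), 5–49.

[CCO] C.-L. Chai, B. Conrad and F. Oort, *Complex Multiplication and Lifting Problems*, AMS, 2014.

[CM] A. Cadoret and B. Moonen, *Integral and adelic aspects of the Mumford–Tate conjecture*, arXiv:1508.06426.

[D1] P. Deligne, *La conjecture de Weil pour les surfaces K3*, Invent. Math. 15 (1972), 206–226.

[D2] P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982, 9–100.

[DM] P. Deligne and J. S. Milne, *Tannakian categories*, ibid., 101–228.

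[Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[M1] J. S. Milne, *Introduction to Shimura varieties*, in Clay Math. Proc. 4, AMS, 2005; revised 2017.

[M2] J. S. Milne, *Descent for Shimura varieties*, Michigan Math. J. 46 (1999), 203–208; arXiv:alg-geom/9712031.

[M3] J. S. Milne, *The fundamental theorem of complex multiplication*, arXiv:0705.3446.

[MP] K. Madapusi Pera, *The Tate conjecture for K3 surfaces in odd characteristic*, Invent. Math. 201 (2015), 625–668.

[Ri] J. Rizov, *Complex multiplication for K3 surfaces*, arXiv:math/0508018.

[Sh] G. Shimura, *On the zeta-function of an abelian variety with complex multiplication*, Ann. of Math. 94 (1971), 504–533.

[Ta] L. Taelman, *Complex multiplication and Shimura stacks*, arXiv:1707.01236.

[UY] E. Ullmo and A. Yafaev, *Mumford–Tate and generalised Shafarevich conjectures*, arXiv:1209.0947.

[Va] D. Valloni, *Fields of definition of K3 surfaces with complex multiplication*, arXiv:1907.01336.

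[Za] Yu. G. Zarhin, *Hodge groups of K3 surfaces*, J. reine angew. Math. 341 (1983), 193–220.
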